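# Stochastic limit-average games are in EXPTIME: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the theorem of Chatterjee, Majumdar and Henzinger that the value of a stochastic limit-average game can be approximated, and compared exactly with a rational, in exponential time. One determinant gives a polynomial whose roots include all discounted values. We list the roots by bisection and walk down the list until Shapley's equation nearly holds. The proof uses no quantifier elimination, no polynomial-time linear programming and no lattice reduction. It also improves the original time bound.

## 1. The result and earlier proofs

A game $G$ has a set $S$ of $n$ states, finite action sets $A_s,B_s$, rational rewards $r(s,a,b)$ and rational transition probabilities $q(t\mid s,a,b)$. Its value at $s$ is

$$v(s)=\sup_\sigma\inf_\pi\ \mathbb E_s^{\sigma,\pi}\Big[\liminf_{T\to\infty}\frac1T\sum_{i=1}^T r_i\Big],$$

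where $r_i$ is the reward in round $i$, and strategies may be randomized and history-dependent. Write $|G|$ and $|\alpha|$ for binary lengths, and put

$$|\delta|=\sum_s|A_s||B_s|,\qquad m=\sum_s\big(|A_s|+|B_s|\big)\le 2|\delta|.$$

**Theorem.**

(a) *Given $G$ and $k\ge1$, one can compute a rational vector $u$ with $\|u-v\|_\infty\le2^{-k}$ in time $2^{O(m)}(|G|+k)^2$.*

(b) *Given $G$, a state $s$ and a rational $\alpha$, one can compute the sign of $v(s)-\alpha$ in time $2^{O(m)}(|G|+|\alpha|)^2$.*

Time means bit operations, with schoolbook arithmetic.

Chatterjee, Majumdar and Henzinger [7] give the bounds $2^{O(|\delta|\log|\delta|)}(|G|^5k+|G|^3k^3)$ for approximation and $2^{O(|\delta|\log|\delta|)}(|G|^2+|\alpha|^2)$ for deciding $v(s)>\alpha$. The theorem above implies their EXPTIME theorem and all their running-time bounds (Theorems 4–6 and Corollary 1). We do not treat their intermediate count of unit-cost operations on symbolic real data.

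### Earlier proofs

Like ours, all the following arguments start from the Mertens–Neyman theorem that $v$ is the limit of the discounted values.

- The original proof [7] rests on Basu's singly exponential quantifier elimination [4].
- Hansen et al. [9] obtain polynomial time for fixed $n$, using degree bounds from real algebraic geometry. Their dependence on $n$ is doubly exponential.
- The simplest earlier proof I know is Oliu-Barton's [11]. It combines the Attia–Oliu-Barton formula [2], the Shapley–Snow theorem and polynomial-time linear programming. Exact values are then recovered by root separation and lattice reduction. That last step can be avoided for threshold questions. Efficient linear programming is essential to the method, because its matrix games have exponential size.
- Stronger classifications are now known. Approximation is in $\mathrm{FNP}^{\mathrm{NP}}$ [5] and even in TFNP [1], and the threshold problem is in $\exists\mathbb R\cap\text{co-}\exists\mathbb R$ [1]. The TFNP bound builds on the convergence estimate of [11].
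- The linear programming in [11] could now be replaced by OpenAI's polynomial-time algorithm for $\ell_\infty$-contractions (see [8]). This exchanges one substantial algorithmic theorem for another, and still needs the convergence and separation estimates.

### What is new

Attia and Oliu-Barton [3] constructed polynomials satisfied by the discounted values, and noted that they give a finite list of candidates for the value. Our observation is that **a list of candidates makes a separate solver unnecessary**. Monotonicity alone selects the right candidates, even when they are known only approximately (Lemma 1). This short lemma takes the place of quantifier elimination, of polynomial-time linear programming and of contraction algorithms.

We also obtain the polynomial directly from the supports of arbitrary optimal strategies (Lemma 2). This avoids the Shapley–Snow kernels and the multiparameter eigenvalue theory of [3].

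Beyond the classical theorems of Shapley and Mertens–Neyman, neither of which gives a complexity bound for $v$, we use only undergraduate algebra and calculus. The gain is in simplicity: we claim no new complexity class, and [11] is faster when there are few states and many actions.

### Borrowed ideas

The matrix of determinants in Lemma 2 comes from [2], and the rank-drop idea from [3]. Iteration over a sorted list of admissible values was used for turn-based energy games in [6]. Lemma 3(i) is a variant of [11, Theorem 3], with a different proof. Lemma 3(ii) is Liouville's inequality. Lemma 4 is classical bisection with Thom's derivative test. All four lemmas are proved in full.

## 2. Discounted values

Replace each reward $r$ by $(r+2^{|G|})/2^{|G|+1}$. This transforms $v$ in the same way and adds $O(|G|)$ to the required precision and to the length of $\alpha$. So we may assume that rewards lie in $[0,1]$, and that all the data have a common denominator $N$ of $O(|G|)$ bits.

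For $0<\lambda<1$, the Shapley operator on $\mathbb R^S$ is

$$(\Phi_\lambda u)(s)=\operatorname{val}\Big[\lambda r(s,a,b)+(1-\lambda)\sum_t q(t\mid s,a,b)\,u(t)\Big]_{a\in A_s,\ b\in B_s},$$

where $\operatorname{val}$ is the value of a matrix game. Since $\operatorname{val}$ is monotone and commutes with adding a constant,

$$\max_s(\Phi_\lambda u-\Phi_\lambda w)(s)\le(1-\lambda)\max_s(u-w)(s).\tag{1}$$

Thus $\Phi_\lambda$ is a monotone contraction. Its fixed point $v_\lambda\in[0,1]^S$ is the $\lambda$-discounted value (Shapley [12]). It is continuous in $\lambda$, because

$$\|v_\lambda-v_\mu\|_\infty\le(1-\lambda)\|v_\lambda-v_\mu\|_\infty+|\lambda-\mu|.$$

The Mertens–Neyman theorem [10] states that $v=\lim_{\lambda\to0}v_\lambda$.

## 3. Choosing among candidates

**Lemma 1.** *Let $h>0$, and let $C\subset\mathbb R$ be a finite set that meets $[v_\lambda(s),v_\lambda(s)+h]$ for every $s$. Start with $u(s)=\max C$ for all $s$, and run this loop:*

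> *While some $s$ has $(\Phi_\lambda u)(s)<u(s)-h$, lower $u(s)$ to the next element of $C$.*

*The loop is well defined, stops within $n|C|$ moves, and ends with $0\le u-v_\lambda\le h/\lambda$.*

*Proof.* We maintain $u\ge v_\lambda$, which holds initially. When the loop selects $s$, monotonicity gives

$$v_\lambda(s)+h\le(\Phi_\lambda u)(s)+h<u(s).$$

So $C$ has an element in $[v_\lambda(s),u(s))$. The move is therefore possible and preserves $u\ge v_\lambda$. Each coordinate moves fewer than $|C|$ times.

At the end $u\le\Phi_\lambda u+h$. By (1), $\max(u-v_\lambda)\le(1-\lambda)\max(u-v_\lambda)+h$. ∎

## 4. A polynomial that supplies the candidates

**Lemma 2.** *In time $2^{O(m)}|G|^2$ one can compute a nonzero $P\in\mathbb Z[\lambda,z]$, of degree $2^{O(m)}$ and with coefficients of $2^{O(m)}|G|$ bits, such that*

$$P(\lambda,v_\lambda(\ell))=0\qquad\text{for all }\ell\in S,\ 0<\lambda<1.$$

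*Proof.* **Construction.** Stationary strategies $x=(x_s)$ and $y=(y_s)$ determine a stochastic matrix $Q(x,y)$ and a column $r(x,y)$ of expected rewards. Let $\mathbf 1_\ell$ be the indicator row of the state $\ell$, and put

$$M_\ell(x,y)=\begin{pmatrix}\mathrm{Id}-(1-\lambda)Q(x,y)&\lambda\, r(x,y)\\ \mathbf 1_\ell&z\end{pmatrix}.$$

Row $s$ is the average of the rows for pure actions $(a,b)$, with weights $x_s(a)y_s(b)$. The determinant is linear in each row, so

$$\det M_\ell(x,y)=\sum_{i,j}\hat x(i)\,\hat y(j)\det M_\ell(i,j).\tag{2}$$

Here $i,j$ range over pure stationary strategies, $\hat x(i)=\prod_sx_s(i_s)$ and $\hat y(j)=\prod_sy_s(j_s)$.

For each $\ell$ and each choice of nonempty sets $I_s\subseteq A_s$ and $J_s\subseteq B_s$, put $I=\prod_s I_s$ and $J=\prod_s J_s$, and form the block

$$\big(N^n\det M_\ell(i,j)\big)_{i\in I,\ j\in J}.$$

Let $W(\lambda,z)$ be the block-diagonal matrix made of all these blocks. Its entries lie in $\mathbb Z[\lambda,z]$ and are affine in $z$. Define

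$$P=\text{the leading coefficient, in the variable }T,\text{ of }\det(\mathrm{Id}+T\,WW^{\mathsf T}).$$

Then $P\ne0$. For a real matrix $X$, the polynomial $\det(\mathrm{Id}+TXX^{\mathsf T})$ has degree $\operatorname{rank}X$. Hence $P$ vanishes at every real point $(\lambda,z)$ where the rank of $W$ is below its maximum over $\mathbb R^2$.

**The rank drops at the value.** Fix $\lambda$ and $\ell$, and write $W(\lambda,v_\lambda(\ell)+\tau)=X+\tau Y$. Let $x_s,y_s$ be optimal in the matrix game defining $(\Phi_\lambda v_\lambda)(s)$, with supports $I_s,J_s$. Regard $\hat x,\hat y$ as vectors on the block $(\ell,I,J)$, extended by zero.

Every action in $I_s$ earns exactly $v_\lambda(s)$ against $y_s$. So for $i\in I$ and $z=v_\lambda(\ell)$, the matrix $M_\ell(i,y)$ annihilates the column $(v_\lambda,-1)$ and is singular. The same holds for $M_\ell(x,j)$ with $j\in J$. By (2),

$$X\hat y=0,\qquad\hat x^{\mathsf T}X=0.$$

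Comparing coefficients of $z$ in (2) gives

$$c:=\hat x^{\mathsf T}Y\hat y=N^n\det\big(\mathrm{Id}-(1-\lambda)Q(x,y)\big),$$

which is nonzero because $Q(x,y)$ is stochastic.

Write the bilinear forms $X,Y$ in bases beginning with $\hat x$ and $\hat y$. The first row and column of $X$ are then zero. Take a largest invertible submatrix $X'$ of $X$ (empty if $X=0$), and border it with the first row and column. The corresponding minor of $X+\tau Y$ is $\tau c\det X'+O(\tau^2)$. So $\operatorname{rank}(X+\tau Y)>\operatorname{rank}X$ for small $\tau\ne0$, and $P(\lambda,v_\lambda(\ell))=0$.

**Cost.** Newton's identities give the characteristic polynomial, and hence the determinant, of a matrix of order $\kappa$ from the traces of its powers. This takes $\kappa^{O(1)}$ ring operations and exact divisions by integers at most $\kappa$. Degrees and coefficient lengths grow only polynomially in $\kappa$: if the entries have degree at most $e$ and absolute coefficient sum at most $B\geq 2$, these bounds become $\kappa e$ and $(\kappa B)^{O(\kappa)}$.

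Apply this first to each $M_\ell(i,j)$ with denominators cleared. Then apply it to $WW^{\mathsf T}$, whose order is at most $n4^m$. In total we perform $2^{O(m)}$ operations on integers of $2^{O(m)}|G|$ bits. ∎

## 5. The same polynomial controls the limit

Divide $P$ by a power of $\lambda$ so that $p(z):=P(0,z)$ is nonzero. Let $d=\deg p$, and let $H$ be the sum of the absolute values of the coefficients of $P$. Since $P(\lambda,v_\lambda(s))=0$ and $v_\lambda(s)\in[0,1]$,

$$|p(v_\lambda(s))|\le H\lambda\qquad(0<\lambda<1).\tag{3}$$

Letting $\lambda\to0$ gives $p(v(s))=0$. In particular $d\ge1$.

**Lemma 3.**

(i) *If $0<\eta\le1$ and $\lambda=(\eta/2d)^d/H$, then $\|v_\lambda-v\|_\infty\le\eta$, and $P(\lambda,\cdot)$ is not the zero polynomial.*

(ii) *If $\alpha\in[0,1]$ is rational with denominator $D$, then either $v(s)=\alpha$ or $|v(s)-\alpha|\ge\gamma:=1/(H(2D)^d)$.*

*Proof.* (i) By continuity, every $z$ strictly between $v(s)$ and $v_\lambda(s)$ equals $v_\mu(s)$ for some $\mu<\lambda$. By (3), $|p(z)|\le(\eta/2d)^d$. The leading coefficient of $p$ is a nonzero integer, so $z$ lies within $\eta/2d$ of one of the $d$ complex roots of $p$. An interval covered by $d$ discs of diameter $\eta/d$ has length at most $\eta$.

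The coefficient of $z^d$ in $P(\lambda,\cdot)$ is within $H\lambda<1$ of a nonzero integer, so it is nonzero.

(ii) Write $p(\alpha+\tau)=\sum_jc_j\tau^j$. Then $D^dc_j\in\mathbb Z$ and $\sum_j|c_j|\le2^dH$. Suppose $\tau=v(s)-\alpha\ne0$, and let $c_j$ be the first nonzero coefficient. Since $|\tau|\le1$, dividing $p(\alpha+\tau)=0$ by $\tau^j$ gives $D^{-d}\le|c_j|\le2^dH|\tau|$. ∎

## 6. Listing the candidates

Lemma 1 tolerates false candidates, so we need not isolate roots or even count them.

**Lemma 4.** *Let $f\in\mathbb Z[z]$ have degree $e\ge1$ and coefficients of at most $\beta$ bits, and let $K\ge1$. In time $O(e^5(\beta+K)^2)$ one can list at most $e(e+1)$ closed dyadic intervals of length $2^{-K}$ that cover the roots of $f$ in $[0,1]$.*

*Proof.* Start from $[0,1]$ and repeat the following $K$ times. Halve all current intervals, and discard a half if each of $f,f',\dots,f^{(e)}$ has the same nonzero sign at its two ends.

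On a discarded interval, downward induction on $j$ shows that each $f^{(j)}$ is monotone and has no zero. So no root of $f$ is lost. A retained interval contains a root of one of $f,\dots,f^{(e-1)}$. There are at most $e(e+1)/2$ such roots, and each lies in at most two intervals.

With the interval $[c,c+2^{-i}]$, store the integer polynomial $g(w)=2^{ie}f(c+2^{-i}w)$. The required signs are those of the coefficients of $g(w)$ and $g(w+1)$. The two halves store $2^eg(w/2)$ and $2^eg((w+1)/2)$. So each of the $O(e^2K)$ intervals costs $O(e^2)$ shifts and additions on $O(\beta+eK)$ bits. ∎

## 7. Proof of the theorem

**(a)** The algorithm has three steps.

1. Compute $P$, $d$ and $H$. Put $\eta=2^{-k-1}$ and $\lambda=(\eta/2d)^d/H$. Let $K$ be least with $h:=2^{-K}\le\lambda\eta$.
2. Apply Lemma 4 to $P(\lambda,\cdot)$, with denominators cleared. Let $C$ be the set of right endpoints of the resulting intervals.
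3. Run the loop of Lemma 1 and output $u$.

The polynomial in step 2 is nonzero by Lemma 3(i), and every $v_\lambda(s)$ is a root of it by Lemma 2. So $C$ satisfies the hypothesis of Lemma 1, and

$$\|u-v\|_\infty\le\|u-v_\lambda\|_\infty+\|v_\lambda-v\|_\infty\le h/\lambda+\eta\le2^{-k}.$$

All numbers involved have $2^{O(m)}(|G|+k)$ bits, and $K$ obeys the same bound. Steps 1 and 2 therefore meet the time bound by Lemmas 2 and 4, and $|C|=2^{O(m)}$.

Step 3 evaluates $O(n^2|C|)$ matrix games, each of the *original* size $|A_s|\times|B_s|$, so brute force suffices. The value of a matrix $R$ is

$$\max\Big\{\theta:\ x\ge0,\ \sum_ax_a=1,\ \sum_ax_aR_{ab}\ge\theta\text{ for all }b\Big\},$$

and the maximum is attained at a vertex. There are at most $m$ inequalities, so we find all vertices by solving at most $2^m$ linear systems of order at most $m$ by Cramer's rule. Thus step 3 takes $2^{O(m)}$ arithmetic operations, each of cost $2^{O(m)}(|G|+k)^2$.

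**(b)** If $\alpha\notin[0,1]$, the answer is immediate. Otherwise take $\gamma$ from Lemma 3(ii), and apply (a) with the least $k$ such that $2^{-k}\le\gamma/3$. This $k$ is at most $2^{O(m)}(|G|+|\alpha|)$, which gives the time bound.

If $v(s)=\alpha$, then $|u(s)-\alpha|\le\gamma/3$. If not, then $|u(s)-\alpha|\ge2\gamma/3$, and $u(s)-\alpha$ has the sign of $v(s)-\alpha$. So $u(s)$ determines the answer. ∎

## 8. Two remarks

**The case of equality.** The sentence used in [7] expresses that $v_\lambda(s)>\alpha$ for all small $\lambda$. This can hold when $v(s)=\alpha$. For example, a reward of $1$ followed by zeros forever has $v_\lambda(s)=\lambda$ and $v(s)=0$. A slack variable repairs that sentence. In our proof, Lemma 3(ii) handles equality.

**No quantifier elimination is hidden in the citation of [10].** Mertens and Neyman use real algebraic geometry only to ensure that $\lambda\mapsto v_\lambda$ has bounded variation. This also follows from Lemma 2, whose proof does not use their theorem. The continuous function $\lambda\mapsto v_\lambda(s)\in[0,1]$ takes each value other than a root of $p$ at most $\deg P$ times, so its variation is at most $\deg P$.

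## References

1. A. Asadi, K. Chatterjee. The computational complexity of concurrent stochastic games: exact value and approximation. arXiv:2611.30447, 2026.
2. L. Attia, M. Oliu-Barton. A formula for the value of a stochastic game. *PNAS* 116, 2019. arXiv:1809.06102.
3. L. Attia, M. Oliu-Barton. Shapley–Snow kernels, multiparameter eigenvalue problems, and stochastic games. *Math. Oper. Res.* 46, 2021. arXiv:1810.08798.
4. S. Basu. New results on quantifier elimination over real closed fields and applications to constraint databases. *J. ACM* 46, 1999.
5. S. Bose, R. Ibsen-Jensen, P. Totzke. Bounded-memory strategies in partial-information games. *LICS* 2024. arXiv:2405.09406.
6. K. Chatterjee, M. Henzinger, S. Krinninger, D. Nanongkai. Polynomial-time algorithms for energy games with special weight structures. *Algorithmica* 70, 2014.
7. K. Chatterjee, R. Majumdar, T. A. Henzinger. Stochastic limit-average games are in EXPTIME. *Int. J. Game Theory* 37:219–234, 2008. arXiv:0805.2622.
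8. J. Fearnley. How OpenAI solved the $L_\infty$-norm contraction problem in polynomial time. arXiv:2612.02217, 2026.
9. K. A. Hansen, M. Koucký, N. Lauritzen, P. B. Miltersen, E. P. Tsigaridas. Exact algorithms for solving stochastic games. *STOC* 2011. arXiv:1202.3898.
10. J.-F. Mertens, A. Neyman. Stochastic games. *Int. J. Game Theory* 10:53–66, 1981.
11. M. Oliu-Barton. New algorithms for solving zero-sum stochastic games. *Math. Oper. Res.* 46, 2021. arXiv:1810.13019.
12. L. S. Shapley. Stochastic games. *PNAS* 39:1095–1100, 1953.
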